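\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\hF}{\widehat F}
\newcommand{\hS}{\widehat S}
\newcommand{\tmax}{\tau_{\max}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Property G and singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A null-homologous knot $K$ in a $3$--manifold $Y$ has Property G if its zero surgery remembers its Thurston norm and its fiberedness. Ni proved this when $K$ bounds a smooth surface, of genus less than the Seifert genus, in a definite blow-up of $Y\times[0,1]$. We strengthen his theorem so that it also covers PL surfaces with arbitrary cone points. We then turn to his conjecture that null-homotopic knots have Property G. Using Klyachko's counting argument, we prove that the norm is preserved if $K$ has a null-homotopy in which no two intersections with $K$ cancel algebraically, however many there are of each sign. We also prove a weighted version of the norm statement for all null-homotopic knots with irreducible exterior.
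\end{abstract}

\section{Introduction}

Zero surgery on a null-homologous knot closes up each Seifert surface $F$ to a surface $\hF$. For knots in $S^3$, Gabai \cite{G3} showed that $\hF$ has minimal genus whenever $F$ does, and that $\hF$ is a fiber only if $F$ is. In other manifolds this can fail. Ni \cite{NiG} found that it holds when the knot bounds a smooth surface of smaller genus in dimension four. In this paper we ask what happens when that surface has singularities.

Manifolds are oriented, and $Y$ is a closed connected $3$--manifold. For a null-homologous knot $K\subset Y$, we write $E$ for the exterior of $K$, $Z=Y_0(K)$ for the zero surgery, and $K^*\subset Z$ for the core of the surgery solid torus. For a surface with components $S_i$, let $\chi_-=\sum\max\{0,-\chi(S_i)\}$. The Thurston norm of a homology class is the least value of $\chi_-$ on its embedded representatives. The following terminology is taken from \cite{NiS,NiG}.

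\begin{defn}
A \emph{Seifert-like surface} for $K$ is a compact surface in $Y$ with boundary $K$, also regarded as lying in $E$. If it is connected, it is a \emph{Seifert surface}. Its class in $H_2(Y,K)$ is a \emph{Seifert class}. A surface is \emph{taut} if it realizes the Thurston norm of its class, no proper subsurface is null-homologous, and no component other than a sphere is homologous to a sphere.
\end{defn}

\begin{defn}
Let $F$ be a taut Seifert-like surface for $K$. We say that $K$ has \emph{Property G with respect to $F$} if both of the following hold.

\noindent(G1) The surface $\hF$ is taut in $Z$.

\noindent(G2) If $Z$ fibers over $S^1$ with fiber in the class $[\hF]$, then $K$ is fibered with fiber in the class $[F]$.

We say that $K$ has \emph{Property G} (or \emph{G1}) if this (or its first part) holds for every taut $F$.
\end{defn}

Besides knots in $S^3$, Property G is known for knots in L-spaces \cite{NiF,AN} and in torus bundles \cite{NiG}. It also holds for knots with irreducible exterior in manifolds containing a non-separating sphere \cite{NiS}. To state the four-dimensional criterion, let
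\[
X_+=(Y\times[0,1])\#N\mathbb CP^2,\qquad X_-=(Y\times[0,1])\#N\overline{\mathbb CP^2},
\]
where $N\ge0$ is arbitrary, and place knots in $Y\times\{1\}$. If $J\subset S^3$ is a knot, the Seifert classes of $K\#J$ are identified with those of $K$. A surface in $X_\pm$ is \emph{in the Seifert class $\varphi$} if its relative homology class is the image of $\varphi$ under inclusion.

\begin{thm}\label{thm:main}
Let $F$ be a taut Seifert surface for $K\subset Y$, and let $J\subset S^3$ be any knot. Suppose that $K\#J$ bounds smooth connected embedded surfaces $G_+\subset X_+$ and $G_-\subset X_-$, both in the class $[F]$, with
\[
g(G_+)+g(G_-)<2g(F).
\]
Then $K$ has Property G with respect to $F$. In particular, if $b_1(Y)=0$, then $K$ has Property G.
\end{thm}

Ni's main theorem \cite[Theorem~1.5]{NiG} is the case where $J$ is the unknot and one of $G_\pm$ is a pushed-in copy of $F$. The freedom to choose $J$ lets us drop local flatness. By a \emph{PL surface with $c$ double points} we mean a properly mapped compact connected surface which, away from finitely many interior points, is smoothly immersed with $c$ transverse double points. Near each exceptional point it is the cone on a knot.

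\begin{cor}\label{cor:PL}
Let $F$ be a taut Seifert surface for $K$. Suppose that $K$ bounds a PL surface $G\subset Y\times[0,1]$ in the class $[F]$, with $c$ double points of any signs. If $2g(G)+c<2g(F)$, then $K$ has Property G with respect to $F$.
\end{cor}

Every knot in $S^3$ bounds a PL disk, so this statement contains Gabai's. It also shows that a knot of genus $g$ in a rational homology sphere has Property G if fewer than $2g$ crossing changes move it into a ball, whatever knot results. For disks we can treat all Seifert classes at once, as Ni did for smooth disks \cite[Theorem~1.7]{NiG}.

\begin{thm}\label{thm:disk}
Suppose that $E$ is irreducible. Suppose also that, for some $J\subset S^3$, the knot $K\#J$ bounds a smooth embedded disk in a Seifert class in each of $X_+$ and $X_-$. Then $K$ has Property G. This applies whenever $K$ bounds an embedded PL disk in $Y\times[0,1]$.
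\end{thm}

One would like to remove the term $c$ from Corollary~\ref{cor:PL} altogether. For surfaces without cone points this is essentially \cite[Conjecture~1.8]{NiG}. The basic case is the following conjecture of Ni \cite[Conjecture~1.9]{NiG}, whose G2 part goes back to Boileau \cite[Problem~1.80]{Kirby}.

\begin{conj}\label{conj}
Every null-homotopic knot has Property G.
\end{conj}

Building on work of Hom and Lidman \cite{HL}, Ni \cite{NiR} proved this for knots of genus one. We do not prove either conjecture in full. Our remaining two theorems concern the G1 part of Conjecture~\ref{conj}, in every genus and with no bound on the number of double points.

\begin{defn}
A \emph{singular disk} for $K$ is a map $D^2\to Y$, transverse to $K$, which sends $\partial D^2$ to the longitude of $K$. It is \emph{coherent} if its lift to the universal cover of $Y$ meets each component of the preimage of $K$ in points of a single sign.
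\end{defn}

In other words, no terms cancel when the disk is used to compute the equivariant self-linking number of $K$ in $\mathbb Z[\pi_1(Y)]$; compare Schneiderman \cite{Sch}.

\begin{thm}\label{thm:coherent}
If $E$ is irreducible and $K$ has a coherent singular disk, then $K$ has Property G1.
\end{thm}

For example, suppose that $K$ bounds an immersed disk whose only singularities are clasps. The $i$th clasp has a sign $\epsilon_i$ and a loop $g_i\in\pi_1(Y)$, defined up to inversion. It contributes two intersection points of sign $\epsilon_i$, lying on the translates of a lift of $K$ by $g_i$ and $g_i^{-1}$. Correcting the framing adds points of one sign on that lift itself. So Theorem~\ref{thm:coherent} applies if all $g_i\ne1$, and $g_i\ne g_j^{\pm1}$ whenever $\epsilon_i\ne\epsilon_j$. The clasps may have both signs, and their bands may be knotted and linked in any way.

Without any condition on the null-homotopy, we obtain a weighted statement.

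\begin{thm}\label{thm:half}
Let $K$ be a null-homotopic knot with $E$ irreducible, and let $F$ be a taut Seifert surface. Then every closed surface $\Sigma\subset Z$ homologous to $\hF$ and transverse to $K^*$ satisfies
\[
\chi_-(\Sigma)+\tfrac12|\Sigma\cap K^*|\ \ge\ \chi_-(\hF)+\tfrac12.
\]
\end{thm}

With $1$ in place of $\frac12$, this inequality holds for every knot, because $F$ is taut. With $0$ in place of $\frac12$, it is the assertion that $\hF$ is taut.

The proofs of Theorems~\ref{thm:coherent} and~\ref{thm:half} rest on the counting argument by which Klyachko \cite{Kl} solved equations over torsion-free groups; see also \cite{FR}. Chen \cite{Chen} extended it to HNN extensions under a hypothesis stronger than malnormality, which our surface subgroups need not satisfy. We replace that hypothesis by a minimal choice of surface. Lackenby \cite{La} used singular surfaces to study the norm of classes represented by surfaces disjoint from the knot. For classes that meet the surgery core, related results for embedded surfaces are due to Scharlemann \cite{Sc}, Taylor \cite{Ta}, and Baker and Taylor \cite{BT}.

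Section~\ref{sect:Prelim} lists the results from Heegaard Floer homology that we use. Section~\ref{sect:Zero} proves a rank inequality and deduces Theorems~\ref{thm:main} and~\ref{thm:disk} and Corollary~\ref{cor:PL}. Section~\ref{sect:Level} constructs the minimal surface mentioned above. Section~\ref{sect:Disk} proves Theorems~\ref{thm:coherent} and~\ref{thm:half}.

\section{Preliminaries}\label{sect:Prelim}

\subsection{Heegaard Floer homology and the Thurston norm}

We use coefficients in $\F=\mathbb Z/2\mathbb Z$. Fix a Seifert class $\varphi$, and let $\widehat\varphi\in H_2(Z)$ be its extension. Let $C=CFK^\infty(Y,K,\varphi)$ be the knot Floer complex \cite{OSKnot}, summed over the Spin$^c$ structures on $Y$, with its filtration $(i,j)$. Thus
\[
H_*(C\{i=0\})=\HFh(Y),\qquad H_*(C\{i=0,j=k\})=\HFK(Y,K,\varphi,k).
\]
Let $\HFh(Z,\widehat\varphi,k)$ be the sum of the groups $\HFh(Z,\mathfrak t)$ with $\langle c_1(\mathfrak t),\widehat\varphi\rangle=2k$.

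The next theorem collects results of Ozsv\'ath and Szab\'o, Ghiggini, and Ni. See \cite[Section~2.4]{NiG} for parts (1)--(3), and \cite[Theorem~5.2]{OSSympl} for the corresponding form of part (4) for $HF^+$.

\begin{thm}\label{thm:facts}
(1) If $\HFh(Y,\mathfrak s)\neq0$, then $|\langle c_1(\mathfrak s),h\rangle|$ is at most the Thurston norm of $h$, for every $h\in H_2(Y)$.

(2) Let $F$ be a taut Seifert-like surface for a nontrivial knot, with $\chi_-(F)=2d-1$. Then $d$ is the largest $k$ for which $\HFK(Y,K,[F],k)\neq0$.

(3) If $E$ is irreducible, $F$ is a Seifert surface of genus $d$, and $\HFK(Y,K,[F],d)\cong\F$, then $K$ is fibered with fiber $F$.

(4) If $Z$ fibers over $S^1$ with fiber of genus $d>1$ in the class $\widehat\varphi$, then $\HFh(Z,\widehat\varphi,d-1)$ has dimension $2$.
\end{thm}

Let $\widehat A_k=C\{\max(i,j-k)=0\}$. The large surgery formula and the integer surgery triangle give an exact triangle
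\begin{equation}\label{eq:triangle}
\cdots\to\HFh(Z,\widehat\varphi,k)\to H_*(\widehat A_k)\to\HFh(Y)\to\cdots.
\end{equation}
For arbitrary $Y$, it is obtained by taking kernels of $U$ in the $U$--equivariant statements of \cite[Sections~2.3 and~3]{NiG}.

\subsection{The $\tau$ invariants}

For $0\ne\alpha\in\HFh(Y,\mathfrak s)$, let $\tau_\alpha(K,\varphi)$ be the least $r$ such that $\alpha$ is represented by a cycle in $C\{i=0,j\le r\}$. Let $\tmax(Y,K,\varphi)$ be the maximum of these numbers over all $\mathfrak s$ and $\alpha$.

We use three results from Hedden and Raoux \cite[Theorem~1 and Section~2]{HR}. First, changing the Seifert class from $\varphi_0$ to $\varphi$ changes $\tau_\alpha$ by $\pm\frac12\langle c_1(\mathfrak s),\varphi-\varphi_0\rangle$. Second, $\tau_\alpha(K\#J,\varphi)=\tau_\alpha(K,\varphi)+\tau(J)$ for $J\subset S^3$. Third, suppose that $\Sigma$ is a smooth cobordism from $K_1$ to $K_2$ in a cobordism $W$, and that $\widehat F_{W,\mathfrak t}(\alpha)=\beta\neq0$. Then
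\begin{equation}\label{eq:adj}
\langle c_1(\mathfrak t),[\Sigma]\rangle+[\Sigma]^2+2\big(\tau_\beta(K_2)-\tau_\alpha(K_1)\big)\le2g(\Sigma),
\end{equation}
where $\Sigma$ is closed up using the Seifert classes that define the two $\tau$ invariants.

\begin{lem}\label{lem:tau}
Suppose that $K\#J$ bounds a smooth connected surface $G\subset X_-$ in the Seifert class $\varphi_0$. Then, for $0\ne\alpha\in\HFh(Y,\mathfrak s)$,
\[
\tau_\alpha(K,\varphi)\le g(G)-\tau(J)+\tfrac12|\langle c_1(\mathfrak s),\varphi-\varphi_0\rangle|.
\]
\end{lem}

\begin{proof}
By the blow-up formula \cite[Theorem~1.4]{OSFour}, some Spin$^c$ structure on $X_-$ induces the identity on $\HFh(Y,\mathfrak s)$. Tubing $G$ to an unknot in $Y\times\{0\}$ gives a cobordism from the unknot to $K\#J$. Closed up with a disk and with $\varphi_0$, it is null-homologous. Hence (\ref{eq:adj}) gives $\tau_\alpha(K\#J,\varphi_0)\le g(G)$. Now apply the first two results above.
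\end{proof}

\subsection{Spheres in the zero surgery}

\begin{thm}[{Ni \cite[Theorem~1.1 and Corollary~1.2]{NiR}}]\label{thm:R}
Let $K$ be a nontrivial null-homotopic knot.

(1) If $E$ has no $S^1\times S^2$ summand, then every sphere in $Z$ separates.

(2) If $F$ is a Seifert surface of genus one, then $[\hF]$ is not represented by a sphere. If, moreover, $Z$ is a torus bundle with fiber $\hF$, then $K$ is fibered with fiber $F$.
\end{thm}

\begin{lem}\label{lem:taut}
Let $F$ be a taut Seifert-like surface, and suppose that every sphere in $Z$ separates. Then no nonempty union of components of $\hF$ is homologous to zero or to a sphere. In particular, $\hF$ is taut if it realizes the Thurston norm of its class.
\end{lem}

\begin{proof}
A union containing the capped component meets $K^*$ exactly once. Any other union is nonzero in $H_2(E)$, since $F$ is taut, and $H_2(E)\to H_2(Z)$ is injective. Finally, all spheres in $Z$ are null-homologous.
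\end{proof}

We will also use the fact that a taut surface homologous to a fiber is isotopic to that fiber \cite[Section~3]{Th}.

\section{The zero surgery}\label{sect:Zero}

\subsection{A rank inequality}

The following proposition plays the role of \cite[Corollary~4.5]{OSKnot} and \cite[Proposition~4.2]{NiG}. Its hypothesis involves only $\tau$, which is additive under connected sum. This is what allows a local knot in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:rank}
Let $d$ be the largest integer for which $V=\HFK(Y,K,\varphi,d)$ is nonzero. If $\tmax(Y,K,\varphi)<d$, then
\[
\dim\HFh(Z,\widehat\varphi,d-1)\ge2\dim V.
\]
\end{prop}

\begin{proof}
Let $B=C\{i=0\}$ and $\mathcal F=C\{i=0,j\le d-1\}$. By the choice of $d$, we have $H_*(B/\mathcal F)\cong V$. By hypothesis, $H_*(\mathcal F)\to H_*(B)$ is onto. Therefore
\begin{equation}\label{eq:zero}
H_*(B)\to H_*(B/\mathcal F)\ \text{ is zero},
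\end{equation}
and $\dim H_*(\mathcal F)=\dim\HFh(Y)+\dim V$.

The complex $\widehat A_{d-1}$ has the subcomplex $P=C\{i<0,j=d-1\}$, with quotient $\mathcal F$. The homology of $C\{i=a,j=b\}$ vanishes when $b-a>d$. Hence the natural maps
\[
P\to C\{i=-1,j=d-1\}\to C\{i=-1,j\ge d-1\}
\]
are quasi-isomorphisms, and $H_*(P)\cong V$. Under this identification, the connecting homomorphism $H_*(\mathcal F)\to H_*(P)$ is the composition
\[
H_*(\mathcal F)\to H_*(C\{i=0\})\to H_*(C\{i=-1\})\to H_*(C\{i=-1,j\ge d-1\}).
\]
Here the middle map is induced by the part of the differential that lowers $i$ by one. Multiplication by $U$ identifies the last map with the map in (\ref{eq:zero}). So the connecting homomorphism vanishes, and
\[
\dim H_*(\widehat A_{d-1})=\dim\HFh(Y)+2\dim V.
\]
The proposition now follows from (\ref{eq:triangle}).
\end{proof}

\begin{prop}\label{prop:crit}
Let $F$ be a taut Seifert-like surface for a nontrivial knot, with $\chi_-(F)=2d-1$ and $d\ge2$. If $\tmax(Y,K,[F])<d$, then $\hF$ realizes the Thurston norm of its class, and (G2) holds.
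\end{prop}

\begin{proof}
By Theorem~\ref{thm:facts}(2) and Proposition~\ref{prop:rank}, we have $\HFh(Z,[\hF],d-1)\neq0$. By Theorem~\ref{thm:facts}(1), the norm of $[\hF]$ is at least $2d-2=\chi_-(\hF)$.

Suppose that $Z$ fibers with fiber in the class $[\hF]$. The fiber has genus $d$, so $Z$ is irreducible. No ball in $Z$ contains the homologically nontrivial knot $K^*$, so $E$ is irreducible too. By Lemma~\ref{lem:taut}, $\hF$ is taut, hence isotopic to the fiber. In particular $F$ is connected. Theorem~\ref{thm:facts}(4) and Proposition~\ref{prop:rank} give $\HFK(Y,K,[F],d)\cong\F$, and Theorem~\ref{thm:facts}(3) applies.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:main} and~\ref{thm:disk}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=g(F)$, so that $g\ge1$. The knot $K$ is nontrivial, since otherwise $F$ would not be taut.

If $g=1$, one of $G_\pm$ is a disk. Projecting it to $Y$ shows that $K\#J$, and hence $K$, is null-homotopic. Theorem~\ref{thm:R}(2) then gives the result.

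Suppose that $g\ge2$. Reversing orientations exchanges $X_+$ with $X_-$ and replaces $J$ by its mirror image. So Lemma~\ref{lem:tau} gives
\[
\tmax(Y,K,[F])\le g(G_-)-\tau(J),\qquad \tmax(-Y,K,[F])\le g(G_+)+\tau(J).
\]
The right-hand sides add up to less than $2g$, so one of them is less than $g$. The conclusion does not depend on the orientation of $Y$, and we may apply Proposition~\ref{prop:crit}. The surface $\hF$ is connected and realizes a positive norm, so it is taut.

When $b_1(Y)=0$, there is only one Seifert class. All taut Seifert-like surfaces are then connected and have the same genus, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PL}]
Join the cone points to $\partial G$ by disjoint arcs in $G$ that avoid the double points. Remove neighborhoods of these arcs from $Y\times[0,1]$. This leaves a copy of $Y\times[0,1]$ containing a smoothly immersed surface, with the same genus and double points, bounded by $K\#J$ for some $J\subset S^3$.

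Any double point can be removed by adding one to the genus. It can also be removed by a connected sum with $\mathbb CP^2$ or $\overline{\mathbb CP^2}$, according to its sign, without changing the genus or the homology class. Use connected sums for the double points of one sign, and add genus for the others. The two choices of sign give surfaces $G_\pm\subset X_\pm$ with $g(G_+)+g(G_-)=2g(G)+c$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
We may assume that $K$ is nontrivial. After reversing orientations if necessary, we may also assume that $\tau(J)\ge0$. Let $\varphi_0$ be the class of the disk in $X_-$. Projection to $Y$ gives a null-homotopy of $K$ in the class $\varphi_0$. By Theorem~\ref{thm:R}(1), every sphere in $Z$ separates.

Let $F$ be a taut Seifert-like surface, with $\chi_-(F)=2d-1$. As in \cite[Section~4.3]{NiG}, cap off $F$ with the null-homotopy. This gives a singular closed surface in $Y$ with $\chi_-=2d-2$, in the class $[F]-\varphi_0$. The singular and embedded Thurston norms agree \cite[Corollary~6.18]{G1}. So Theorem~\ref{thm:facts}(1) gives
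\[
|\langle c_1(\mathfrak s),[F]-\varphi_0\rangle|\le2d-2\quad\text{whenever }\HFh(Y,\mathfrak s)\neq0.
\]
By Lemma~\ref{lem:tau}, we have $\tmax(Y,K,[F])\le d-1$.

If $d\ge2$, we conclude by Proposition~\ref{prop:crit} and Lemma~\ref{lem:taut}. If $d=1$, then $\chi_-(\hF)=0$, so $\hF$ is taut by Lemma~\ref{lem:taut}. If its class is that of a fiber, then $\hF$ is isotopic to the fiber. In that case $F$ is a Seifert surface of genus one, and Theorem~\ref{thm:R}(2) gives (G2).

The last statement follows by removing the cone points as in the previous proof.
\end{proof}

\section{Level surfaces}\label{sect:Level}

From now on, $K$ is a nontrivial null-homotopic knot, $E$ is irreducible, and $F$ is a taut Seifert-like surface. Then $F$ is incompressible, $\chi_-(F)=\chi_-(\hF)+1$, and the longitude is not null-homotopic in $E$. By Theorem~\ref{thm:R}(1), every sphere in $Z$ separates. In particular, a sphere meets $K^*$ an even number of times. By Lemma~\ref{lem:taut}, no component of $\hF$ is homologous to a sphere.

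Fix a number $s\in[0,1)$. \emph{If $s>0$, we assume that $F$ is connected.} For a surface $\Sigma\subset Z$ transverse to $K^*$, let
\[
n(\Sigma)=|\Sigma\cap K^*|,\qquad c_s(\Sigma)=\chi_-(\Sigma)+s\,n(\Sigma).
\]

Orient $K^*$ so that it crosses $\hF$ positively. Let $N$ be $Z$ cut along $\hF$. The knot $K^*$ becomes an arc $\beta\subset N$, running from one copy $\hF_-$ of $\hF$ to the other copy $\hF_+$.

\begin{defn}
A \emph{level surface} is a closed surface $\hS$ in the interior of $N$, transverse to $\beta$, which is the common frontier of compact submanifolds $N_-\supset\hF_-$ and $N_+\supset\hF_+$ with $N=N_-\cup_{\hS}N_+$. We write $S=\hS\cap E$ and $M_\pm=N_\pm\cap E$.
\end{defn}

A level surface is homologous to $\hF$, and $\beta$ crosses it an odd number of times, with alternating signs. Compressing a level surface gives another one.

When $F$ is connected, we can also \emph{delete a sphere component} $P$ of a level surface. Indeed, $P$ bounds a region of $Z$ disjoint from $\hF$. Assign this whole region to whichever of $N_\pm$ lies just outside $P$. This removes $P$, together with any components inside the region.

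\begin{lem}\label{lem:level}
Suppose that some closed surface $\Sigma\subset Z$ homologous to $\hF$ satisfies $c_s(\Sigma)<c_s(\hF)$. Then some level surface satisfies the same inequality.
\end{lem}

\begin{proof}
Take $\Sigma$ transverse to $\hF$, with $K^*$ disjoint from $\Sigma\cap\hF$. Choose it to minimize first $c_s$, then the number of curves in $\Sigma\cap\hF$, and then the number of components. No component of $\Sigma$ is null-homologous, so none is homologous to a sphere.

\vspace{5pt}\noindent\textbf{Step 1.} \emph{No curve of $\Sigma\cap\hF$ bounds a disk in $\hF$.}

Otherwise, let $\delta$ be an innermost such disk, so that $n(\delta)\le1$. Surger $\Sigma$ along $\delta$. If $\partial\delta$ is essential in $\Sigma$, it lies on a component of genus at least two, and $c_s$ drops by at least $2-2s>0$. If $\partial\delta$ bounds a disk $\delta'\subset\Sigma$, the surgery splits off a null-homologous sphere, which we discard. Since $n(\delta)+n(\delta')$ is even, we have $n(\delta')\ge n(\delta)$. So $c_s$ does not increase, while the number of intersection curves drops. Both outcomes contradict the choice of $\Sigma$.

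\vspace{5pt}\noindent\textbf{Step 2.} \emph{We may assume that every disk $\delta\subset\Sigma$ bounded by a curve of $\Sigma\cap\hF$ satisfies $s\,n(\delta)\ge1$.}

Otherwise, there is an innermost disk $\delta$ with $s\,n(\delta)<1$. By Step 1 it compresses a component of $\hF$, and this component has genus at least two. Compressing a pushed-in copy of $\hF_+$ or $\hF_-$ along $\delta$ gives a level surface with $c_s=c_s(\hF)-2+2s\,n(\delta)$. The lemma is proved in this case.

\vspace{5pt}\noindent\textbf{Step 3.} \emph{Cut and paste.}

Since $\Sigma$ is homologous to $\hF$, there is a locally constant function $u\colon Z\setminus(\Sigma\cup\hF)\to\mathbb Z$ which goes up by one across $\Sigma$ and down by one across $\hF$. For $j\in\mathbb Z$, take the closure of $\{u\ge j\}$ in $N$, add a collar of $\hF_+$, and remove a collar of $\hF_-$. The frontier is a level surface $\Sigma_j$. It is made of the part of $\Sigma$ between the values $j-1$ and $j$, the part of $\hF_-$ where $u\ge j$, and the part of $\hF_+$ where $u<j$.

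Each component of $\Sigma\setminus\hF$ occurs in exactly one $\Sigma_j$. Each component of $\hF\setminus\Sigma$ occurs once in every $\Sigma_j$ except one, namely the one for which $j$ is the value of $u$ on its copy in $\hF_+$. Writing $e=-\chi+s\,n$, we get
\[
\sum_j\big(e(\Sigma_j)-e(\hF)\big)=e(\Sigma)-e(\hF)=c_s(\Sigma)-c_s(\hF)<0.
\]
Fix $j$ with $e(\Sigma_j)<c_s(\hF)$. A sphere component of $\Sigma_j$ contains at least two disks cut from $\Sigma$ or $\hF$ by intersection curves. By Steps 1 and 2, this is impossible when $s=0$, and it forces $e\ge0$ on that component when $s>0$. So every component of $\Sigma_j$ has $e\ge0$. Deleting the spheres leaves a level surface with $c_s=e<c_s(\hF)$.
\end{proof}

Under the hypothesis of Lemma~\ref{lem:level}, choose a level surface $\hS$ minimizing the pair $(c_s,n)$ lexicographically. Compressing $S$ in $M_+$ or $M_-$ increases neither entry. So we may assume that $S$ is incompressible in both. We call such a level surface \emph{minimal}.

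Let $a$ be one of the arcs into which $\hS$ cuts $\beta$, with both ends on $\hS$. Let $A\subset\partial E$ be the annulus running along $a$, and put $S_a=S\cup A$. This is a subsurface of the boundary of $M_+$ or $M_-$; call that manifold $M_a$. Capping off $\partial S_a$ gives the level surface $\hS_a$ obtained by tubing $\hS$ along $a$.

\begin{lem}\label{lem:tube}
A minimal level surface has $n(\hS)\ge3$. Let $a$ be as above, and let $\gamma$ be a loop in the component of $S_a$ containing $A$. Suppose that $\gamma$ is null-homotopic in $M_a$. Then:

(1) $\gamma$ is null-homotopic in $\hS_a$;

(2) if $s>\frac12$, then $\gamma$ is null-homotopic in $S_a$.
\end{lem}

\begin{proof}
If $n(\hS)=1$, then $S$ is a Seifert-like surface homologous to $F$, with
\[
\chi_-(S)\le\chi_-(\hS)+1<\chi_-(\hF)+1=\chi_-(F).
\]
This is impossible, so $n(\hS)\ge3$.

Let $R$ be the component of $\hS_a$ containing the tube. We have $n(\hS_a)=n(\hS)-2$ and $\chi_-(\hS_a)\le\chi_-(\hS)+2$. If $R$ has genus at most one, then $\chi_-(\hS_a)=\chi_-(\hS)$.

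Suppose that (1) fails. Apply the Loop Theorem \cite[Theorem~4.2]{Hempel} with the normal subgroup consisting of the loops that die in $R$. It gives an embedded disk in $M_a$ whose boundary lies in $S_a$ and is essential in $R$. Compress $\hS_a$ along this disk. If $R$ has genus at least two, this lowers $\chi_-$ by two. In every case we get a level surface with $\chi_-\le\chi_-(\hS)$ and $n=n(\hS)-2$, contradicting minimality.

Suppose that (2) fails. Then there is an embedded disk in $M_a$ whose boundary is essential in $S_a$. By (1), its boundary is inessential in $R$. Compressing along it splits off a sphere which meets $\beta$, and therefore meets it at least twice. After deleting this sphere, we have a level surface with
\[
c_s\le c_s(\hS)+2-4s<c_s(\hS).
\]
This again contradicts minimality.
\end{proof}

\section{Singular disks}\label{sect:Disk}

\subsection{The graph of a singular disk}

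Let $\hS$ be a minimal level surface, with $n(\hS)=2k+1$ and $k\ge1$. The surfaces $F$ and $S$ meet $\partial E$ in parallel longitudes. In the order given by $K^*$, call them
\[
x_0=\partial F,\quad x_1,\ \dots,\ x_{2k+1}.
\]
Let $A_j\subset\partial E$ be the annulus between $x_j$ and $x_{j+1}$, with indices modulo $2k+2$. For $1\le j\le2k$, the annulus $A_j$ runs along an arc $a_j\subset\beta$ with both ends on $\hS$.

A singular disk meeting $K$ in $m$ points restricts to a map $f\colon Q\to E$, where $Q$ is a disk with $m$ holes. We have $m>0$, because $K$ is nontrivial. We arrange that the outer boundary maps to a longitude disjoint from $F\cup S$, and that each inner boundary circle maps to a meridian crossing each $x_j$ once. We make $f$ transverse to $F\cup S$. Both surfaces are incompressible, so we can remove every circle of $f^{-1}(F\cup S)$ that bounds a disk in $Q$.

Call the inner boundary circles \emph{vertices}, and the arcs of $f^{-1}(F\cup S)$ \emph{edges}. The pieces obtained by cutting $Q$ along $f^{-1}(F\cup S)$ are \emph{faces}. Each face maps into $M_+$ or $M_-$. The endpoints of edges cut the vertices into \emph{corners}. An endpoint has \emph{label} $j$ if it maps to $x_j$, and a corner has \emph{label} $j$ if it maps to $A_j$.

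Orient the vertices as boundary components of $Q$. A vertex is \emph{positive} if its image runs in the direction of $K^*$, and \emph{negative} otherwise. Up to a global change, these are the signs of the intersections with $K$. Since $F$ and $S$ are two-sided, the usual parity rule holds:

\begin{itemize}
\item An edge mapping to $F$ has both labels $0$, and joins vertices of opposite signs.
\item An edge mapping to $S$ has nonzero labels. They have the same parity if and only if the two vertices have opposite signs.
\end{itemize}

The next proposition is a form of Klyachko's car-crash argument \cite{Kl,FR}. The function $t$ in its proof is an adaptation of his schedule.

\begin{prop}\label{prop:face}
There is a disk face all of whose corners have the same label $j$, with $1\le j\le2k$.
\end{prop}

\begin{proof}
Give a corner of label $j$ the \emph{time} $t(+,j)$ or $t(-,j)$, according to the sign of its vertex. Here $t(+,j)=j$ for $0\le j\le2k+1$, while
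\[
t(-,1)=1,\quad t(-,0)=\tfrac43,\quad t(-,2k+1)=2k-\tfrac13,\quad t(-,2k)=2k,
\]
and $t(-,j)=4k+1-j$ for $2\le j\le2k-1$.

For an endpoint $P$, let $t^-(P)$ and $t^+(P)$ be the times of the corners just before and just after $P$. Around a positive vertex the corners occur in the order $0,1,\dots,2k+1$. Around a negative vertex they occur in the order $1,0,2k+1,2k,\dots,2$. So $t^-(P)<t^+(P)$ except at one \emph{special} endpoint on each vertex. The special endpoint has label $0$ on a positive vertex and label $2$ on a negative vertex.

Let an edge have endpoints $P$ and $P'$. Along one of its sides, the oriented boundary of a face passes from the corner before $P$ to the corner after $P'$. Call this side \emph{rising} if $t^-(P)<t^+(P')$. The other side is rising if $t^-(P')<t^+(P)$.

\vspace{5pt}\noindent\textbf{Claim 1.} \emph{If $P$ is special, then $P'$ is not special, and neither side of the edge is rising.}

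The first statement follows from the parity rule. For the second, we need both times at $P'$ to lie in the interval $[t^+(P),t^-(P)]$.

If $P$ is on a positive vertex, this interval is $[0,2k+1]$, and the times at $P'$ are $\frac43$ and $2k-\frac13$. If $P$ is on a negative vertex, the interval is $[1,t(-,2)]$, which contains all times on negative vertices. If $P'$ is then on a positive vertex, its label is even and nonzero, so its times lie in $[1,2k]$. Since $t(-,2)\ge2k$, the claim follows.

\vspace{5pt}\noindent\textbf{Claim 2.} \emph{Any other edge has at most one rising side.}

Such an edge maps to $S$. If both sides are rising, the open intervals $(t^-,t^+)$ at its two endpoints overlap. If the vertices have the same sign, the labels differ, and the intervals are disjoint.

Otherwise, let the label be $i$ at the positive vertex and $j\ne2$ at the negative vertex. Then $i\equiv j\pmod 2$, and the interval at the positive vertex is $(i-1,i)$. At the negative vertex there are four possibilities.
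\begin{itemize}
\item If $j=1$, the interval is $(1,\frac43)$, and an overlap requires $i=2$.
\item If $j=2k+1$, it is $(2k-\frac13,2k)$, and an overlap requires $i=2k$.
\item If $j=2k>2$, it is $(2k,2k+2)$, and an overlap requires $i=2k+1$.
\item If $3\le j\le2k-1$, it lies beyond $2k+1$, and there is no overlap.
\end{itemize}
In the first three cases $i$ has the wrong parity. This proves the claim.

\vspace{5pt}
Let $\ell$ be the number of edges. By the two claims, there are at most $\ell-m$ rising sides. On the other hand,
\[
1-m=\chi(Q)=\sum_{\text{faces }q}\chi(q)-\ell,
\]
so at least $\ell-m+1$ faces are disks. Hence some disk face has no rising side. This face has corners: no circle of $f^{-1}(F\cup S)$ bounds a disk in $Q$, and the face containing the outer boundary is not a disk. The times never increase around its boundary, so all its corners have the same time.

Different pairs (sign, label) have different times, except that $t(+,1)=t(-,1)$ and $t(+,2k)=t(-,2k)$. So all corners of the face have the same label. If that label were $0$ or $2k+1$, they would also have the same sign. But the face would then be adjacent to an edge mapping to $F$, and such an edge joins vertices of opposite signs.
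\end{proof}

For the face in Proposition~\ref{prop:face}, put $a=a_j$. The boundary of the face maps to a loop $\gamma\subset S_a$ which is null-homotopic in $M_a$. This loop alternates between arcs crossing the annulus $A_j$ and images of edges in $S$.

\subsection{The proofs of Theorems~\ref{thm:coherent} and~\ref{thm:half}}

Both theorems are clear for the unknot, so we keep the assumptions of Section~\ref{sect:Level}.

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Suppose that $F$ is taut and $\hF$ is not. By Lemma~\ref{lem:taut}, $\hF$ does not realize the Thurston norm of its class. So Lemma~\ref{lem:level} applies with $s=0$, and we have a minimal level surface $\hS$. Apply Proposition~\ref{prop:face} to the coherent singular disk. By Lemma~\ref{lem:tube}(1), the resulting loop $\gamma$ is null-homotopic in $\hS_a$.

Collapse the tube onto its core $a$. Then $\gamma$ becomes a null-homotopic loop in $\hS\cup a$, which crosses $a$ at least once. In the universal cover of this space, the lifts of $a$ are the edges of a tree, whose vertices are the lifts of the components of $\hS$. A closed path in a tree backtracks. Hence some edge $e$ of the face has both endpoints on the same circle $x_i$, and becomes a null-homotopic loop in $\hS$.

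Close up $f(e)$ by a path in $x_i$. The resulting loop in $S$ is a product of conjugates of boundary circles of $S$. These circles are longitudes of $K$, so the loop is null-homotopic in $Y$. Therefore, in the universal cover of $Y$, the two vertices joined by $e$ lie on the same component of the preimage of $K$. The endpoints of $e$ have the same label, so these vertices have opposite signs. This contradicts coherence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Suppose that $c_{1/2}(\Sigma)<c_{1/2}(\hF)$. Then $c_s(\Sigma)<c_s(\hF)$ for some $s\in(\frac12,1)$. Take a minimal level surface for this $s$. Apply Proposition~\ref{prop:face} to a singular disk for which $m$ is as small as possible. By Lemma~\ref{lem:tube}(2), the resulting loop $\gamma$ is null-homotopic in $S_a$.

No component of $S$ is a disk, so the annulus $A_j$ is $\pi_1$--injective in $S_a$. Its lifts to the universal cover are the edges of a tree, and again the lift of $\gamma$ backtracks. Hence some edge $e$ has both endpoints on the same circle $x_i$, and $f(e)$ is homotopic in $S$, relative to its endpoints, into $x_i$.

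The two vertices joined by $e$ have opposite signs. Consider the curve in $Q$ that encloses $e$ and these two vertices. Its image is homotopic in $E$ to a commutator of two loops in the torus $\partial E$, so it is null-homotopic in $E$. Replace the enclosed region by a null-homotopy. This gives a singular disk meeting $K$ in $m-2$ points, a contradiction.
\end{proof}

\begin{rem}
The gap between these theorems and the G1 part of Conjecture~\ref{conj} lies in Lemma~\ref{lem:tube}(2). When $s\le\frac12$, minimality no longer excludes a compression of $S_a$ along a curve bounding a disk in $\hS_a$ that meets $\beta$ at least twice. Such a curve appears, for instance, when another arc of $\beta$ is parallel to $a$. The edge $e$ may then encircle other punctures of $S$, and we do not know how to cancel its two vertices.
\end{rem}

\end{document}
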